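\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem*{remarks}{Remarks}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\B}{\mathbb B}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\renewcommand{\qedsymbol}{$\blacktriangle$}

\title{Curves of finite type and finite rank perturbations of spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Suppose that $A_\lambda=A+\sum_{k=1}^n\lambda_k(\cdot,\phi_k)\phi_k$ is pure point for a.e.\ $\lambda\in\R^n$. We find all connected real-analytic curves and manifolds along which $A_\lambda$ must be pure point a.e. They are exactly those not contained in a hypersurface $\det(G+\sum\lambda_kv_kv_k^*)=0$, where $G$ is a Hermitian matrix. Neither monotonicity nor cyclicity is assumed. The proof rests on a spectral averaging theorem, with an $L^p$ bound, for smooth curves of finite type. We also obtain a criterion of Simon--Wolff type along each admissible real-analytic curve.
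\end{abstract}

\maketitle

\section*{Introduction}

This paper studies the spectra of finite rank perturbations whose coupling constants move along a curve. In Section 1 we prove an inequality for analytic functions with values in the matrix ball. Section 2 translates it into spectral theory and contains the main results.

Let $A$ be self-adjoint and let $A_\lambda=A+\sum_{k=1}^n\lambda_k(\cdot,\phi_k)\phi_k$. For $n=1$, Simon and Wolff [S-W] found when $A_\lambda$ is pure point for a.e.\ $\lambda$. Poltoratski [P] showed, for cyclic vectors $\phi_k$, that this happens for a.e.\ $\lambda\in\R^n$ iff it happens a.e.\ on each coordinate axis. He also showed that in this case the exceptional set
$$E=\{\lambda:\ A_\lambda\text{ is not pure point}\}$$
is null on every curve whose coordinates are real boundary values of Herglotz functions. Such curves are called analytic in [P]. Wherever they are smooth, all their coordinates are non-decreasing.

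Results of this kind depend on spectral averaging: the average of the spectral measures along the curve has to be absolutely continuous. For monotone families this goes back to Birman and Solomyak [B-S]; see also [Si]. Liaw and Treil [L-T] proved a matrix version for lines of positive definite direction, and the dimension of the related exceptional sets was estimated in [L-T-V]. Recently Liaw, Saksman and Treil [L-S-T] treated positive perturbations of infinite rank, and trace class perturbations along $C^1$ curves with positive definite derivative. Without monotonicity, averaging over two parameters was used for one-dimensional Schr\"odinger operators in [Bu-St], and H\"older continuity of averaged spectral measures at large disorder was proved in [E-S-S]. We know of no earlier general theorem giving absolute continuity along a non-monotone curve.

We will show that monotonicity is not needed. Call a proper subset
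$$\Big\{\lambda:\ \det\Big(G+\sum_{k=1}^n\lambda_kv_kv_k^*\Big)=0\Big\}$$
of $\R^n$, where $G$ is a Hermitian matrix and $v_k$ are vectors, a \emph{determinantal hypersurface}. We will prove that if $E$ is null in $\R^n$, then it is null on every connected real-analytic submanifold not contained in such a hypersurface. Conversely, each determinantal hypersurface is the set $E$ of some family (Theorem 7 and Example 1). The determinant is affine in each $\lambda_k$, so it is enough that the $2^n$ products of distinct coordinates be linearly independent on the submanifold. For instance, the result applies to every arc of a circle in $\R^2$.

The positive part holds for $C^\infty$ families of finite type, and along curves the averaged spectral measure has a locally $L^p$ density with $p>1$ (Theorem 8). Finally, we will give a necessary and sufficient condition for a given family to be pure point a.e.\ along a given admissible real-analytic curve (Theorem 10). In rank two it shows that the coordinate axes in the theorem of [P] can be replaced by any single real-analytic curve from $(-\infty,-\infty)$ to $(+\infty,+\infty)$.

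\section{Averages of Herglotz functions along curves of unitary matrices}

Let $\B$ be the open unit ball of $n\times n$ matrices in the operator norm. Let $\kappa$ be a $C^\infty$ curve of unitary matrices defined near $t_0\in\R$, and let $D(t,W)=\det(\kappa(t)-W)$. A function is \emph{flat} at a point if its Taylor series there is zero. Throughout this section we assume that
\begin{equation*}
D(\cdot,W)\text{ is not flat at }t_0\text{ for any }W\in\overline\B.\tag{1}
\end{equation*}
For $W\in\B$ and an interval $J$ put
$$F(t,W)=1+\tr\big[(\kappa(t)+W)(\kappa(t)-W)^{-1}\big],\qquad u=\re F,\qquad m_J(W)=\int_Ju(t,W)\,dt.$$
Note that $u\ge1$ and that $m_J$ is pluriharmonic. By a \emph{disk} we mean a continuous map $\Theta:\overline{\mathbb D}\to\B$ which is analytic in $\mathbb D$. Integrals over $\T$ are taken with respect to normalized Lebesgue measure.

\begin{theorem}
Let $\mathcal W\subset\overline\B$ be a compact set on which $D(t_0,\cdot)\ne0$. There exist an interval $I$ centered at $t_0$, $p>1$ and $C<\infty$ such that $\int_\T m_I(\Theta)^p\le C$ for every disk with $\Theta(0)\in\mathcal W$.
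\end{theorem}

We will use Malgrange's preparation and division theorems [H, \S7.5]. Let $f(t,w)$ be smooth and let $f(\cdot,w_0)$ vanish at $t_0$ to finite order $k$. Then near $(t_0,w_0)$ we have $f=cp$, where $c$ is smooth and non-vanishing and $p$ is a monic polynomial in $t$ of degree $k$ with smooth coefficients. Moreover, every smooth function equals $hp+q$ near this point, where $h$ is smooth and $q$ is a polynomial in $t$ of degree less than $k$ with smooth coefficients.

Apply this to $D$ and $FD$, and cover $\overline\B$ by finitely many neighborhoods. We get an interval $I_0$ centered at $t_0$, an integer $d\ge1$, and polynomials $p_W$ (monic) and $q_W$, with $\deg q_W<\deg p_W\le d$, whose coefficients are bounded Borel functions of $W\in\B$. On $I_0$ they satisfy
\begin{equation*}
|D|\asymp|p_W|,\qquad \frac{\partial_tD}{D}=\frac{p_W'}{p_W}+g_W,\qquad F=\frac{q_W}{p_W}+h_W,\tag{2}
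\end{equation*}
where $g_W,h_W$ are bounded in $C^1(I_0)$ uniformly in $W$.

The zeros of $p_W$ will be called the \emph{roots} of $W$. None of them lies on $I_0$. A root is \emph{lower} if its imaginary part is negative and \emph{upper} otherwise. All intervals below are closed and lie in the middle tenth of $I_0$. We may assume $|I_0|\le1$.

\begin{definition}
Let $c_0=1/(20d)$. An interval $J$ is \emph{good} for $W$ if the roots at distance at most $2|J|$ from $J$ are all upper or all lower, and no root is at distance at most $c_0|J|$ from an endpoint of $J$.

We denote by $r(J,W)$ the largest $\rho\in(0,1]$ such that no open disk of radius $\rho|J|$ centered on $J$ contains both an upper and a lower root, and the two such disks centered at the endpoints contain no roots.
\end{definition}

\begin{lemma}
Every interval $I$ has a partition into intervals $J$, good for $W$, such that $|J|\ge r(I,W)|I|/20$ and $\sum(|J|/|I|)^{1/2}\le C(d)$.
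\end{lemma}

\begin{proof}
Rescale so that $I=[0,1]$. Let $Z$ be the set of roots, $\rho=r(I,W)$ and $w(t)=\min(1,\max(\rho,\dist(t,Z)))$. The function $w$ is $1$-Lipschitz. The open disk of radius $w(t)$ about $t\in I$ contains roots of at most one kind, and none if $t=0$ or $1$.

Put $a_0=0$. If $1-a_i\le w(a_i)/5$, put $a_{i+1}=1$ and stop. Otherwise choose $a_{i+1}\in[a_i+w(a_i)/20,\,a_i+w(a_i)/10]$ at distance at least $w(a_i)/(50d)$ from $Z$. Each $J=[a_i,a_{i+1}]$ satisfies $w(a_i)/20\le|J|\le w(a_i)/5$, and its endpoints are at least $|J|/(11d)$ away from $Z$. Hence $J$ is good. Finally, $\sum|J|^{1/2}\le C\int_0^1w^{-1/2}\le C(d)$.
\end{proof}

Let $b_s$ be planar Brownian motion started at $0$, $\mathcal F_s$ its filtration, and $\tau$ its exit time from $\mathbb D$. All stopping times are truncated at $\tau$. The next lemma says that upper and lower roots seldom meet.

\begin{lemma}
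Let $\Theta$ be a disk, let $I$ be good for $\Theta(0)$, and let $\sigma$ be a stopping time. Then for $\rho>0$:

1) $\PP\{r(I,\Theta(b_\sigma))<\rho\}\le C\rho$;

2) if $a\in I$ and $\Theta(0)$ has no lower root within $c_0|I|$ of $a$, then $\Theta(b_\sigma)$ has a lower root within $\rho|I|$ of $a$ with probability at most $C\rho$. The same holds for upper roots.
\end{lemma}

\begin{proof}
We may assume that $|I|=1$ and $\rho<1/10$. Fix a smooth function $0\le\chi\le1$, equal to $1$ within distance $1/2$ of $I$ and to $0$ beyond distance $1$. Its Cauchy integral is Lipschitz in each half-plane and has jump $2\pi i\chi$. Hence
$$k(\zeta,\eta)=\re\int\frac{\chi(t)\,dt}{(t-\zeta)(t-\eta)}$$
is $O(1)$ if $\zeta,\eta$ lie in the same half-plane. Otherwise
$$k(\zeta,\eta)=2\pi\chi(x)\frac{|\im(\zeta-\eta)|}{|\zeta-\eta|^2}+O(1),$$
where $x$ is the real point of the segment $[\zeta,\eta]$.

Let $L=\partial_tD/D$ and let $\zeta_j$ be the roots of $W$. By (2),
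$$H_1(W)=\re\int\frac{\chi(t)L(t,W)}{t-a-i\rho}\,dt=\sum_jk(a+i\rho,\zeta_j)+O(1).$$
This function is pluriharmonic and bounded below by $-C$. It is at most $C$ at $\Theta(0)$, and at least $c/\rho-C$ if $W$ has a lower root within $\rho$ of $a$. Optional stopping and Chebyshev's inequality give 2). For upper roots replace $i\rho$ by $-i\rho$.

For 1), the endpoints of $I$ are handled by 2). Consider the pluriharmonic function
\begin{align*}
H_2(W)&=\frac1{8\rho}\re\int_{-4\rho}^{4\rho}\!\int\chi(t)L(t,W)L(t-s,W)\,dt\,ds\\
&=\sum_{j,l}\frac1{8\rho}\int_{-4\rho}^{4\rho}k(\zeta_j,\zeta_l+s)\,ds+O(1).
\end{align*}
Again $H_2\ge-C$, and $H_2(\Theta(0))\le C$ because $I$ is good. If an upper and a lower root lie in a disk of radius $\rho$ centered on $I$, the corresponding term is at least $c/\rho-C$. We conclude as before.
\end{proof}

Any sequence of rational functions $f_\nu$ of bounded degree has a subsequence converging, locally uniformly off a finite set, to a rational function $f$ or to $\infty$. To see this, normalize the pair formed by the numerator and the denominator. In the first case the finite set consists of limit points of poles.

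\begin{lemma}
Let $f_\nu\to f\not\equiv\infty$ as above, where $f_\nu$ have no poles on $[a,b]$. Suppose that $a,b$ are not limit points of poles, and that no point of $[a,b]$ is a limit point of poles from both half-planes.

1) If $f$ has no poles on $[a,b]$, then $\int_a^bf_\nu\to\int_a^bf$.

2) If $\re f_\nu\to0$ in $L^1(a,b)$, then $f$ is purely imaginary on $\R$ and has no poles on $[a,b]$.
\end{lemma}

\begin{proof}
Indent $[a,b]$ at each limit point of poles by a small semicircle on the side free of poles. For the resulting path $\mathcal C$ and every polynomial $P$ we have $\int_a^bf_\nu P\to\int_{\mathcal C}fP$. This gives 1). In case 2), $f(\bar t)=-\overline{f(t)}$. So for real $P$,
$$0=2\re\int_{\mathcal C}fP=\int_{\mathcal C}fP-\int_{\overline{\mathcal C}}fP=2\pi i\sum_{x\in(a,b)}\pm\operatorname{Res}_x(fP).$$
Since $P$ is arbitrary, $f$ has no poles on $[a,b]$.
\end{proof}

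Fix $K=2d+1$. For $0<\delta<1$ define
$$\Phi_I(W)=\inf\sum_Jm_J(W)^{1-\delta}|J|^{-K\delta},$$
the infimum being over finite partitions of $I$ into intervals good for $W$. It is enough to use rational partition points, so $\Phi_I$ is Borel. Clearly $\Phi_I\le\sum\Phi_J$ for any partition of $I$. By Lemma 2 and H\"older's inequality,
\begin{equation*}
m_I^{1-\delta}|I|^{-K\delta}\le\Phi_I\le m_I^{1-\delta}|I|^{-K\delta}\big(20/r(I,\cdot)\big)^{(K+1)\delta},\tag{3}
\end{equation*}
with equality on the left if $I$ is good.

\begin{lemma}
There exist $\delta>0$ and $N<\infty$ such that
\begin{equation*}
\int_\T\Phi_I(\Theta)\le N\,\Phi_I(\Theta(0))\tag{4}
\end{equation*}
for all disks $\Theta$ and all intervals with $|I|\le\delta$.
\end{lemma}

We will argue by compactness, in the manner of an induction on scales. If the best constant is large, a nearly extremal disk has $m_I\approx0$ on $\T$. This forces the poles of $F$ to stop moving, with positive probability. While they stand still, $\Phi_I$ grows too slowly for the disk to be nearly extremal.

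\begin{proof}
Suppose not. For each large integer $\nu$ let $\delta=1/\nu$, and choose $\eps_\nu>0$ so that the best constant $N=N_\nu$ in (4), over disks with $\|\Theta\|\le1-\eps_\nu$, is at least $\nu$. This constant is finite. Indeed, by (2) the roots of such matrices stay away from $I_0$, so we may use (3) and the superharmonicity of $m_I^{1-\delta}$. By subadditivity the best constant is the same if we require $I$ to be good for $\Theta(0)$. Choose such $I$ and $\Theta$ for which the ratio in (4) is at least $(1-\delta)N$.

We suppress the index $\nu$ and pass to subsequences freely. Constants do not depend on $\nu$, and $o(1)$ refers to $\nu\to\infty$. We write $F(t,z)$ for $F(t,\Theta(z))$, $m_J(\sigma)$ for $m_J(\Theta(b_\sigma))$, and so on.

Divide $F$ by the mean of $u(\cdot,0)$ over $I$, which is at least $1$, and rescale $I$ to $[0,1]$. Then $m_I(0)=\Phi_I(0)=1$. By (2), $F(\cdot,z)$ differs on $I$ by $O(\delta)$, uniformly in $z$, from a rational function of degree at most $d$ whose poles are roots of $\Theta(z)$. Whenever we take limits in $t$ or use Lemma 4, we mean these rational functions; the errors disappear in the limit.

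Our class of disks is invariant under automorphisms of $\mathbb D$. So for every $J\subset I$ and every stopping time $\sigma$,
\begin{equation*}
\E\,\Phi_I(\tau)\ge(1-\delta)N,\qquad \E[\Phi_J(\tau)\mid\mathcal F_\sigma]\le N\Phi_J(\sigma).\tag{5}
\end{equation*}
Let $\beta=1/(4K+4)$. From (3) and the inequality $x^\delta\le1+(\delta/\beta)x^\beta$, valid for $\delta\le\beta$, we get
\begin{equation*}
\Phi_J\le m_J+C\delta\,m_J^{1-\beta}\big(|J|\,r(J,\cdot)\big)^{-1/4}.\tag{6}
\end{equation*}
By Lemma 3, $\E\,r(J,\sigma)^{-1/2}\le C$ whenever $J$ is good for $\Theta(0)$.

\smallskip
\emph{Step 1: $m_I(\tau)\to0$ in probability.} Fix $\Lambda>1$ and let $\sigma$ be the first time that $m_I=\Lambda$. Since $\E\,m_I(\sigma)=1$, (5) and (6) give
$$1-\delta\le\E[\Phi_I(\sigma);\sigma<\tau]+N^{-1}\E\,\Phi_I(\sigma)\le1-\E[m_I(\tau);\sigma=\tau]+o(1).$$
As $\PP\{\sigma<\tau\}\le1/\Lambda$ and $\Lambda$ is arbitrary, the claim follows.

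\smallskip
\emph{Step 2: the initial density does not degenerate.} We may assume that the roots of $\Theta(0)$ converge in the Riemann sphere, and that $u(\cdot,0)$ converges to a rational function $u_*$, which is finite by Fatou's lemma. We claim that $u_*\not\equiv0$. Put
$$f(t,z)=F(t,z)-i\im F(t,0).$$
Then $\re f=u$ and $f(t,0)=u(t,0)$, so $\E|f(t,\tau)|^{1/2}\le\sqrt2\,u(t,0)^{1/2}$.

Suppose $u_*\equiv0$. Then $\int_Iu(t,0)^{1/2}dt\to0$, and hence $\E\int_I|F(t,\tau)-F(t,0)|^{1/2}dt\to0$. By symmetry, assume that all roots of $\Theta(0)$ within distance $2$ of $I$ are upper. By Step 1 and Lemma 3 there are a fixed $\rho>0$ and points $\xi=\xi_\nu\in\T$ with the following properties:
\begin{itemize}
\item $F(\cdot,\xi)-F(\cdot,0)\to0$ in measure on $I$, and $m_I(\xi)\to0$;
\item $r(I,\xi)\ge\rho$;
\item no lower root of $\Theta(\xi)$ is within $\rho$ of a point of $I$ which is a limit of roots of $\Theta(0)$.
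\end{itemize}
Lemma 4 gives $\int_I(F(t,\xi)-F(t,0))\,dt\to0$. But the real part of this integral tends to $-1$. This proves the claim.

Fix an interval $I'$ in the interior of $I$ such that $u_*>0$ on $I'$ and no limit of roots of $\Theta(0)$ is within $3|I'|$ of $I'$. For large $\nu$, $I'$ is good for $\Theta(0)$, $m_{I'}(0)\ge c$, and the poles of $f(\cdot,z)$ near $I'$ are roots of $\Theta(z)$.

\smallskip
\emph{Step 3: stopping at the maximal degree.} Let
$$S(z)=\frac{f(\cdot,z)-1}{f(\cdot,z)+1}\in L^2(I').$$
This is an analytic function of $z$, and $|S|\le1$. Let $X_j\subset L^2(I')$ be the compact set of rational functions of degree at most $j$ bounded by $1$ on $I'$, and let $X_{-1}=\emptyset$. We have $\sup_z\dist(S(z),X_{3d})\to0$. Let $j$ be the least integer such that, along some subsequence,
\begin{equation*}
\sup_{s\le\tau}\dist(S(b_s),X_j)\to0\quad\text{in probability}.\tag{7}
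\end{equation*}
We keep this subsequence.

We claim that there are $\eta>0$ and stopping times $\sigma$ such that, with probability bounded below, $\dist(S(\sigma),X_{j-1})\ge\eta$ and $m_{I'}(\sigma)\ge\eta^3/8$. If $\lim S(0)\notin X_{j-1}$, take $\sigma=0$. Otherwise, by minimality of $j$, for some $\eta>0$ the distance from $S(b_s)$ to $X_{j-1}$ reaches $2\eta$ with probability at least $\eta$. Let $\sigma$ be the first time it equals $\eta$. Since $1-|S|^2\le4u$,
$$\E\big[\|S(\tau)-S(\sigma)\|^2\mid\mathcal F_\sigma\big]\le\int_{I'}(1-|S(\sigma)|^2)\le4m_{I'}(\sigma).$$
By Doob's inequality, the paths with $m_{I'}(\sigma)<\eta^3/8$ which go on to distance $2\eta$ have probability at most $\eta/2$. The claim follows.

Next we recover the numerator and the denominator of $S$ analytically. Consider the linear map $T_S(P,Q)=QS-P$ from pairs of polynomials of degree at most $j$ to $L^2(I')$. If $S$ is rational of degree $j$, the kernel is spanned by the coprime pair representing $S$. If the degree is smaller, the kernel has dimension at least $2$. For a bounded linear map $\ell:L^2(I')\to\C^{2j+1}$, let $\Pi(S)$ be the vector of signed maximal minors of the $(2j+1)\times(2j+2)$ matrix $\ell T_S$, regarded as a pair of polynomials. Then:
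\begin{itemize}
\item $\Pi(S)$ is a polynomial in finitely many linear functionals of $S$;
\item if $S\in X_j$ and $\Pi(S)\ne0$, then $\Pi(S)$ is a coprime pair $(P,Q)$ with $S=P/Q$;
\item for each $S\in X_j\setminus X_{j-1}$ some $\ell$ gives $\Pi(S)\neq0$.
\end{itemize}

Finitely many maps $\ell$ suffice for the compact set $\{S\in X_j:\dist(S,X_{j-1})\ge\eta/2\}$. Choose one of them by the pigeonhole principle, and truncate $\sigma$ at the first time $m_I$ reaches a large constant. We obtain a fixed $\Pi$, a constant $c_1>0$ and stopping times $\sigma$ such that $m_I(\sigma)\le1/c_1$ and the event
$$\cA=\{\|\Pi(S(\sigma))\|\ge c_1,\ m_{I'}(\sigma)\ge c_1\}$$
has probability at least $c_1$.

\smallskip
\emph{Step 4: on $\cA$ the poles stop moving.} Write $\Pi(S(z))=(P_z,Q_z)$ and $R_z=Q_z-P_z$. Choose $\eta_\nu\to0$ so that, with probability tending to $1$, both the supremum in (7) and $m_I(\tau)$ are at most $\eta_\nu$. For $\eps>0$ let
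\begin{align*}
Y_\eps&=\{z\in\overline{\mathbb D}:\ \dist(S(z),X_j)\le\eta_\nu,\ \|\Pi(S(z))\|\ge\eps,\ \|S(z)-1\|\ge\eps\},\\
Z_\eps&=\{z\in Y_\eps:\ r(I',z)\ge\eps,\ m_I(z)\le\eta_\nu\}.
\end{align*}
The functions $\log\|\Pi(S(z))\|$ and $\log\|S(z)-1\|$ are subharmonic and bounded above. The first is bounded below at time $\sigma$ on $\cA$, and the second at time $0$. The maximal inequality for positive supermartingales and Lemma 3 therefore give
\begin{equation*}
\lim_{\eps\to0}\limsup_{\nu\to\infty}\PP\big(\cA\setminus\{b_s\in Y_\eps\text{ for }\sigma\le s\le\tau,\ b_\tau\in Z_\eps\}\big)=0.\tag{8}
\end{equation*}

Let $(P,Q)$ be a limit of $(P_z,Q_z)$ along a sequence $z=z_\nu\in Y_\eps$. Then $P,Q$ are coprime, $P\ne Q$, $|P|\le|Q|$ on $I'$, and $f(\cdot,z)\to(Q+P)/(Q-P)$. In particular, for $0<\theta<1$ the polynomial $Q-\theta P$ has no zeros on $I'$. If $z_\nu\in Z_\eps$, then by part 2) of Lemma 4 the polynomial $Q-P$ has no zeros on $I'$ either, and it is a constant multiple of a real polynomial. In both cases the set of all limit pairs is compact.

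Fix $a,t\in I'$ and put
$$\varphi_\theta(z)=\int_a^t\frac{Q_z'-\theta P_z'}{Q_z-\theta P_z}.$$
For fixed $\eps,\theta$ and large $\nu$, this function is continuous on $Y_\eps$ and analytic near $Y_\eps\cap\mathbb D$. Also $|\im\varphi_\theta|\le\pi j$, and by the preceding paragraph
\begin{equation*}
\lim_{\theta\to1}\limsup_{\nu\to\infty}\ \sup_{Z_\eps}|\im\varphi_\theta|=0.\tag{9}
\end{equation*}
Let $\sigma'$ be the first exit time from $Y_\eps$ after $\sigma$, and let $\cA_\eps=\cA\cap\{b_\sigma\in Y_\eps\}$. Between $\sigma$ and $\sigma'$ both $\varphi_\theta(b_s)$ and its square are bounded martingales. So the real and imaginary parts of the increment have equal conditional variances, and Doob's inequality gives
$$\E\Big[\sup_{\sigma\le s\le\sigma'}|\varphi_\theta(b_s)-\varphi_\theta(b_\sigma)|^2;\cA_\eps\Big]\le8\,\E\big[(\im\varphi_\theta(b_{\sigma'}))^2;\cA_\eps\big].$$
By (8) and (9) the right side tends to $0$ when we let $\nu\to\infty$, then $\theta\to1$, then $\eps\to0$.

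Now $e^{\varphi_\theta(z)}=(Q_z-\theta P_z)(t)/(Q_z-\theta P_z)(a)$, and $\|R_z\|\ge c(\eps)$ on $Y_\eps$ for large $\nu$. Using $j+1$ different points $t$, we conclude the following. On $\cA$, the diameter of the path $\{R_{b_s}:\sigma\le s\le\tau\}$ in the projective space of polynomials tends to $0$ in probability.

By (8) this path ends in $Z_\eps$ except with small probability, and on $Z_\eps$ the ratio $\max_{I'}|R_z|/\min_{I'}|R_z|$ is bounded for large $\nu$. Hence there is a constant $C_1$ such that the $\mathcal F_\sigma$-measurable event
$$\cA'=\cA\cap\big\{\max_{I'}|R_{b_\sigma}|\le C_1\min_{I'}|R_{b_\sigma}|\big\}$$
has probability at least $c_1/2$. On $\cA'$, outside an event of probability $o(1)$, all points $z=b_s$ with $\sigma\le s\le\tau$ satisfy
\begin{equation*}
\max_{I'}|R_z|\le2C_1\min_{I'}|R_z|.\tag{10}
\end{equation*}

\smallskip
\emph{Step 5: the contradiction.} Fix $\Lambda>1/c_1$. On $\cA'$ let $\sigma_1$ be the first time after $\sigma$ that $m_{I'}=\Lambda$. Off $\cA'$ let $\sigma_1=\sigma$. Write $I=I_1\cup I'\cup I_2$. By subadditivity and (5),
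$$1-\delta\le\E\big[\Phi_{I_1}(\sigma)+\Phi_{I_2}(\sigma)+\Phi_{I'}(\sigma_1)\big].$$
The same expectation with $m$ in place of $\Phi$ equals $1$. Apply (6) to the first two terms, and to the third off $\cA'$. Here we use $m_I(\sigma)\le1/c_1$ and $r(I_i,\cdot)\ge\min(r(I,\cdot),|I'|\,r(I',\cdot))$. We obtain
\begin{equation*}
\E[\Xi(\sigma_1);\cA']\ge-C_2,\qquad\text{where }\ \Xi=\delta^{-1}(\Phi_{I'}-m_{I'}),\tag{11}
\end{equation*}
and $C_2$ does not depend on $\Lambda$.

On the other hand, consider points $z\in Y_\eps$ satisfying (10), $r(I',z)\ge\eps$ and $m:=m_{I'}(z)\le\Lambda$. We claim that, uniformly over such points,
\begin{equation*}
\Xi(z)\le m(C_3-\log m)+o(1),\tag{12}
\end{equation*}
with $C_3$ independent of $\eps$ and $\Lambda$. It suffices to check this along a subsequence of any sequence $z_\nu$.

By (10) the limit $f_\infty=(Q+P)/(Q-P)$ of $f(\cdot,z_\nu)$ has no poles on $I'$. Its real part is $(|Q|^2-|P|^2)/|Q-P|^2$, and the numerator is a polynomial of degree at most $2j$ which is non-negative on $I'$. So (10) also gives $\max_{I'}\re f_\infty\le C\int_{I'}\re f_\infty$.

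Take the partition of $I'$ from Lemma 2. Its intervals $J$ have lengths bounded below and endpoints away from the roots, and we may assume that they converge. By part 1) of Lemma 4, $m_J\to\int_J\re f_\infty$. Thus in the limit $m_J=mp_J$, where $\sum p_J=1$ and $p_J\le C|J|$, and
$$\limsup\Xi(z_\nu)\le\sum_Jm_J\log\frac1{m_J|J|^K}=-m\log m+m\sum_Jp_J\log\frac1{p_J|J|^K}.$$
The last sum is at most $C\sum|J|^{1/2}\le C_3$. This proves (12).

By (6), the positive part of $\Xi(\sigma_1)$ is bounded in $L^2$ for fixed $\Lambda$. Hence (8), (10), (12) and Lemma 3 give, with $m=m_{I'}(\sigma_1)$,
$$\E[\Xi(\sigma_1);\cA']\le\E[m(C_3-\log m);\cA']+o(1).$$
On $\cA'$ either $m=\Lambda$ or $\sigma_1=\tau$. By Step 1 the right side therefore equals $(C_3-\log\Lambda)\,\E[m;\cA']+o(1)$. Finally, $\E[m;\cA']=\E[m_{I'}(\sigma);\cA']\ge c_1^2/2$. For large $\Lambda$ this contradicts (11).
\end{proof}

\begin{proof}[Proof of Theorem 1]
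Let $J$ be good for $W$. In the integral of $q_W/p_W$ over $J$, replace $J$ by the semicircle with diameter $J$ on the side free of nearby roots. This semicircle is at distance at least $c|J|$ from all roots, so $m_J\le C|J|^{-d}$ by (2). Since $K=2d+1$, H\"older's inequality gives, for any partition of $I$ into good intervals,
$$m_I^{1+\delta}\le|I|^\delta\sum_Jm_J^{1+\delta}|J|^{-\delta}\le C\sum_Jm_J^{1-\delta}|J|^{-K\delta}.$$
Thus $m_I^{1+\delta}\le C\Phi_I$. By (2), the roots of matrices in $\mathcal W\cap\B$ stay away from $t_0$. So a sufficiently short interval $I$ centered at $t_0$ is good for all of them, and $\Phi_I$ is bounded on $\mathcal W\cap\B$. Now apply Lemma 5.
\end{proof}

\section{Pure point spectrum along curves of perturbations}

Let $A$ be a self-adjoint operator on a separable Hilbert space $\mathcal H$, and let $\phi_1,\dots,\phi_n$ be arbitrary vectors. Define $B:\C^n\to\mathcal H$ by $Be_k=\phi_k$. For $\Gamma$ in the space $\mathbb H_n$ of Hermitian matrices put $A_\Gamma=A+B\Gamma B^*$. We identify $\R^n$ with the diagonal matrices, which gives back the family $A_\lambda$.

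Let $\mu_\Gamma(\cdot)=B^*\mathbf 1_{(\cdot)}(A_\Gamma)B$ be the matrix spectral measure, and let $M=M_0$, where
$$M_\Gamma(z)=B^*(A_\Gamma-z)^{-1}B=M(z)(1+\Gamma M(z))^{-1}.$$
The limit $M(x)=M(x+i0)$ exists for a.e.\ $x$. The smallest reducing subspace $\mathcal H_B$ containing all $\phi_k$ is the same for all $A_\Gamma$. On it, $A_\Gamma$ is pure point iff $\mu_\Gamma$ is; on its complement $A_\Gamma=A$. These standard facts can be found in [L-T]. We will also need the subspaces
$$V(x)=\Big\{v\in\C^n:\int\frac{(d\mu_0(y)v,v)}{(y-x)^2}<\infty\Big\}=\{v:\ Bv\in\operatorname{Ran}(A-x)\},$$
which depend on $x$ in a Borel way.

\begin{theorem}[{[S-W]}]
Let $n=1$ and let $\phi_1$ be cyclic. Then $A_\lambda$ is pure point for a.e.\ $\lambda\in\R$ iff $V(x)=\C$ for a.e.\ $x$.
\end{theorem}

\begin{definition}
A \emph{determinantal polynomial} is a function $\Delta(\Gamma)=\det(G+R\Gamma R^*)$ on $\mathbb H_n$ which is not identically zero. Here $G$ is a Hermitian $k\times k$ matrix and $R$ is a $k\times n$ matrix, for some $k$. Its zero set is a \emph{determinantal hypersurface}. A smooth map $\gamma$ into $\mathbb H_n$ is of \emph{finite type} at $t$ if $\Delta\circ\gamma$ is not flat at $t$ for any such $\Delta$.
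\end{definition}

Note that $\Delta(s1)$ is a non-zero polynomial in $s$. Indeed, a vector in the kernel of $G+iRR^*$ is annihilated by both $R^*$ and $G$, which would force $\Delta\equiv0$. In particular, $\Delta\not\equiv0$ on $\R^n$.

The following two theorems are our main results.

\begin{theorem}
Let $\Omega\subset\R^l$ be open and connected, and let $\gamma:\Omega\to\mathbb H_n$ be real-analytic. The following conditions are equivalent:

1) for all $A$ and $\phi_1,\dots,\phi_n$, if $A_\lambda$ is pure point for a.e.\ $\lambda\in\R^n$, then $A_{\gamma(t)}$ is pure point for a.e.\ $t\in\Omega$;

2) for all $A$ and $\phi_1,\dots,\phi_n$, the measure $\int_\Omega\mu_{\gamma(t)}\,dt$ vanishes on Borel sets of Lebesgue measure zero;

3) $\gamma(\Omega)$ is not contained in a determinantal hypersurface.
\end{theorem}

\begin{theorem}
Let $\Omega\subset\R^l$ be open, and let $\gamma:\Omega\to\mathbb H_n$ be $C^\infty$.

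1) If $l=1$ and $\gamma$ is of finite type at $t_0$, there exist an interval $I$ centered at $t_0$, $p>1$ and $C<\infty$ such that, for all $A$ and all $B$ with $\|B\|\le1$,
$$\int_I\tr\mu_{\gamma(t)}\,dt=w(x)\,dx,\qquad\sup_{x_0}\int_{x_0}^{x_0+1}w^p\,dx\le C.$$

2) For every Borel null set $\mathcal N\subset\R$ we have $\mu_{\gamma(t)}(\mathcal N)=0$ for a.e.\ $t$ at which $\gamma$ is of finite type.

3) If $A_\lambda$ is pure point for a.e.\ $\lambda\in\R^n$, then $A_{\gamma(t)}$ is pure point for a.e.\ $t$ at which $\gamma$ is of finite type.
\end{theorem}

The passage from averaging to pure point spectrum follows [S-W]. It is contained in the next lemma.

\begin{lemma}
1) The measure $\mu_\Gamma$ is pure point on the set of those $x$ for which $M(x)$ exists, is Hermitian, and $\ker(1+\Gamma M(x))\subset V(x)$.

2) If $A_\lambda$ is pure point for a.e.\ $\lambda\in\R^n$, then for a.e.\ $x$ the matrix $M(x)$ is Hermitian and $V(x)=\C^n$.
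\end{lemma}

\begin{proof}
1) If the kernel is trivial, then $\im M_\Gamma(x+i0)=0$, and such points carry no $\mu_\Gamma$-mass. If $v\ne0$ is in the kernel, then $\psi=\lim_{y\to0}(A-x-iy)^{-1}Bv$ exists and $B^*\psi=M(x)v$. Hence $(A_\Gamma-x)\psi=B(1+\Gamma M(x))v=0$. Also $\psi\ne0$, because $v=-\Gamma B^*\psi$. So $x$ is one of the countably many eigenvalues of $A_\Gamma$.

2) By Fubini's theorem there is $\lambda^0$ such that $A_\lambda$ is pure point a.e.\ on each of the $n$ lines through $\lambda^0$ parallel to the axes. Apply Theorem 6 in the cyclic subspace of each $\phi_k$ for $A_{\lambda^0}$. We get $\im M_{\lambda^0}(x+iy)=O(y)$ for a.e.\ $x$. Since
$$\im M=(1+\lambda^0M)^*(\im M_{\lambda^0})(1+\lambda^0M),$$
also $\im M(x+iy)=O(y)$ for a.e.\ $x$, which is the assertion.
\end{proof}

\begin{proof}[Proof of Theorem 8]
Let $\kappa=(\gamma-i)(\gamma+i)^{-1}$. We first show, for any $l$, that finite type at $t_0$ implies (1). Only (1) will be used afterwards.

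Suppose that $D(\cdot,W)$ is flat at $t_0$, and write $W=U|W|$ with $U$ unitary. The least singular value $s(t)$ of $\kappa(t)-W$ is $O(|t-t_0|^k)$ for all $k$. If $\|v\|=1$ and $\|(\kappa-W)v\|=s$, then $\|(U-W)v\|^2\le1-\|Wv\|^2\le2s$. So $D(\cdot,U)$ is flat too. Write $U=e^{2iH}$ with $H$ Hermitian, and let $X=\sin H$, $Y=\cos H$. Then
$$(\kappa-U)(\gamma+i)=-2ie^{iH}(X\gamma+Y).$$
Let $P_0$ be the orthogonal projection onto $\ker X$. Splitting $\C^n=\operatorname{Ran}X\oplus\ker X$, we see that $\Delta(\Gamma)=\det(XY+P_0+X\Gamma X)$ is a non-zero multiple of $\det(X\Gamma+Y)$. The latter does not vanish at $\Gamma=i1$. Thus $\Delta$ is a determinantal polynomial and $\Delta\circ\gamma$ is flat, a contradiction.

1) If $M$ is a matrix with $\im M>0$, then $W=(1+iM)(1-iM)^{-1}\in\B$. A direct computation gives
\begin{equation*}
\begin{aligned}
\kappa-W&=-2i(\gamma+i)^{-1}(1+\gamma M)(1-iM)^{-1},\\
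(\kappa+W)(\kappa-W)^{-1}&=i\gamma-i(\gamma-i)M(1+\gamma M)^{-1}(\gamma+i).
\end{aligned}\tag{13}
\end{equation*}
Hence $u(t,W)\ge\tr\im[M(1+\gamma(t)M)^{-1}]\ge0$.

The matrix $\kappa(t_0)-1$ is invertible, so Theorem 1 applies to a small closed neighborhood $\mathcal W$ of $1$ in $\overline\B$. Map $\mathbb D$ onto the upper half-plane, sending $0$ to $x_0+iy_0$. The function $M^\eps(z)=M(z+i\eps)+i\eps$ then defines a disk $\Theta$. Since $\|M(z)\|\le1/\im z$, we have $\Theta(0)\in\mathcal W$ for a fixed large $y_0$ and all small $\eps$. By Theorem 1, the bounded harmonic functions
$$\int_I\tr\im\big[M^\eps(1+\gamma(t)M^\eps)^{-1}\big]\,dt$$
have boundary values of norm at most $C$ in $L^p$ of harmonic measure at $x_0+iy_0$. As $\eps\to0$ they converge pointwise to $\pi$ times the Poisson integral of $\int_I\tr\mu_{\gamma(t)}dt$. Weak compactness in $L^p$ gives 1).

2) For $l=1$ this follows from 1). The normalization $\|B\|\le1$ is harmless, since $\gamma$ may be multiplied by a positive constant.

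In general, let $\gamma$ be of finite type at $t_0$. By compactness of $\overline\B$, all functions $D(\cdot,W)$ vanish at $t_0$ to order at most some $k$. Let
$$c(s)=(s^{e_1},\dots,s^{e_l}),\qquad e_i=(k+1)^{l+1}+(k+1)^i.$$
Under the substitution $t=c(s)$, monomials of degree at most $k$ become distinct powers of $s$, and these are lower than the powers coming from monomials of higher degree. So the curve $s\mapsto\kappa(t_0+c(s))$ satisfies (1) at $s=0$. By compactness again, the curves $s\mapsto\kappa(t+c(s))$ satisfy (1) at all small $s$, for all $t$ near $t_0$. For each such $t$ we get $\mu_{\gamma(t+c(s))}(\mathcal N)=0$ for a.e.\ small $s$. By Fubini's theorem there are arbitrarily small $s$ for which this holds for a.e.\ such $t$. This proves 2) near $t_0$.

3) Let $\mathcal N$ be a Borel null set outside of which the conclusion of part 2) of Lemma 9 holds. By part 1) of that lemma, $\mu_\Gamma$ is pure point whenever $\mu_\Gamma(\mathcal N)=0$. Also $A$ is pure point on $\mathcal H_B^\perp$, since some $A_\lambda$ is. Now use 2).
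\end{proof}

\begin{example}
Let $T$ be multiplication by $x$ in $L^2$ of the standard Cantor measure, and let $P$ be the projection onto the constants. The operator $T$ is singular continuous, while $T+cP$ is pure point for every $c\ne0$; this example is classical, see [S-W]. Indeed, the Cauchy integral of the Cantor measure tends to infinity at every point of the Cantor set. So for $c\neq0$ the Cauchy integral of the perturbed measure tends to the real number $1/c$ there, and the Cantor set carries no mass. Outside this set the spectrum is discrete.

Given $\Delta(\Gamma)=\det(G+R\Gamma R^*)$, put $A=T\otimes1+P\otimes G$ and $Bv=1\otimes Rv$. Then
$$A_\Gamma=T\otimes1+P\otimes(G+R\Gamma R^*)\simeq\bigoplus_j(T+c_jP),$$
where $c_j$ are the eigenvalues of $G+R\Gamma R^*$. Thus $A_\Gamma$ is pure point iff $\Delta(\Gamma)\ne0$.
\end{example}

\begin{proof}[Proof of Theorem 7]
Under 3), $\gamma$ is of finite type at every point, so Theorem 8 gives 2). The implication $2)\Rightarrow1)$ is the argument for part 3) of Theorem 8. If $\Delta\circ\gamma\equiv0$, the family of Example 1 is pure point a.e.\ on $\R^n$ but nowhere on $\gamma$. Hence $1)\Rightarrow3)$.
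\end{proof}

\begin{example}
In Example 1 take $G=\operatorname{diag}(0,1,-1)$, and let $R$ have columns $(1,1,1)$ and $(-1,1,1)$. Then $\Delta(\lambda)=-(\lambda_1+\lambda_2)$. The spectral measures of $T$, $T+P$ and $T-P$ are mutually singular, so $\phi_1$ and $\phi_2$ are both cyclic for $A$, as required in [P]. Nevertheless $E$ is the whole line $\lambda_1+\lambda_2=0$. Along this line the spectral type always contains the Cantor measure. So the positivity assumption in Theorems 1.1 and 1.2 of [L-S-T], whose necessity was left open there, cannot simply be dropped.
\end{example}

We now extend Theorem 6 itself to curves.

\begin{theorem}
Let $\mathcal H_B=\mathcal H$, and let $\gamma$ be a real-analytic curve in $\mathbb H_n$, defined on an open interval and not contained in a determinantal hypersurface. The following conditions are equivalent:

1) $A_{\gamma(t)}$ is pure point for a.e.\ $t$;

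2) for a.e.\ $x$ the matrix $M(x)$ is Hermitian and $\ker(1+\gamma(t)M(x))\subset V(x)$ for every $t$.
\end{theorem}

\begin{proof}
$2)\Rightarrow1)$ follows from Theorem 8 and part 1) of Lemma 9.

$1)\Rightarrow2)$. By the Kato--Rosenblum theorem (see [L-T]), $A$ is singular, so $M(x)$ is Hermitian a.e. We may assume $\|B\|\le1$, and it suffices to treat $t$ in the interior of one interval $I$ from the proof of Theorem 8. Since $\gamma$ is analytic, we can obtain (2) from Weierstrass' theorems instead of Malgrange's. By (13), the roots near $I$ are then the zeros of $\det(1+\gamma(t)M)$.

Fix $y>0$. Apply Lemma 3 with $\sigma=\tau$ to the disk defined by $M(z+iy)+i\eps$, and let $\eps\to0$. We find that, for all $x\in[x_0,x_0+1]$ outside a set of measure $C\rho$, no disk of radius $\rho|I|$ centered on $I$ contains zeros of $\det(1+\gamma(\cdot)M(x+iy))$ from both half-planes. By Fatou's lemma, for a.e.\ $x$ this holds for some $\rho>0$ along a sequence $y_\nu\to0$. Also $\det(1+\gamma(\cdot)M(x))\not\equiv0$ for a.e.\ $x$, by the boundary uniqueness theorem.

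Let
$$\Psi(t,z)=(1+\gamma(t)M(z))^{-1}\gamma(t)=\gamma(t)-\gamma(t)M_{\gamma(t)}(z)\gamma(t).$$
If $A_\Gamma\psi=x\psi$, then $B\Gamma B^*\psi=-(A-x)\psi$, so $\Gamma B^*\psi\in V(x)$. Hence for a.e.\ $t$ the measure $\gamma(t)\mu_{\gamma(t)}\gamma(t)$ is pure point, and its atom at $x$ has range in $V(x)$. Multiply by $t^k$ and integrate over an interval $J\subset I$ with rational endpoints. The density of the resulting measure also has range in $V(x)$. So for a.e.\ $x$, and for all such $J$ and all $k\ge0$,
\begin{equation*}
\operatorname{Ran}\ \lim_{y\to0}\im\int_Jt^k\Psi(t,x+iy)\,dt\subset V(x).\tag{14}
\end{equation*}

Fix $x$ with all these properties. Let $t_1$ be a real zero of $\det(1+\gamma(\cdot)M(x))$, and choose $J$ containing $t_1$ in its interior and no other zero. Along a subsequence of $y_\nu$, the zeros approach $t_1$ from one half-plane only. Indent $J$ as in Lemma 4. Since $\Psi(\bar t,x)=\Psi(t,x)^*$, the limit in (14) equals $\pm\pi\operatorname{Res}_{t_1}t^k\Psi(t,x)$. Thus all coefficients of the principal part of $\Psi(\cdot,x)$ at $t_1$ have range in $V(x)$.

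Finally, if $(1+\gamma(t_1)M(x))v=0$, then
$$v=\big(1-\Psi(t,x)M(x)\big)\big(\gamma(t)-\gamma(t_1)\big)M(x)v.$$
Modulo $V(x)$, the right side tends to $0$ as $t\to t_1$. Hence $v\in V(x)$.
\end{proof}

\begin{corollary}
Let $n=2$ and let $\phi_1,\phi_2$ be linearly independent. Let $\gamma:\R\to\R^2$ be a real-analytic curve whose coordinates both tend to $\pm\infty$ as $t\to\pm\infty$. Then $A_\lambda$ is pure point for a.e.\ $\lambda\in\R^2$ iff $A_{\gamma(t)}$ is pure point for a.e.\ $t\in\R$.
\end{corollary}

\begin{proof}
For any determinantal polynomial, the matrix $G+sRR^*$ is invertible and has constant signature for $s\ge s_0$. By monotonicity of eigenvalues, $\Delta(\Gamma)\ne0$ whenever $\Gamma\ge s_01$. So $\gamma$ lies in no determinantal hypersurface, and Theorem 7 gives one implication.

For the other, we may assume $\mathcal H_B=\mathcal H$. By Theorem 10, for a.e.\ $x$ the matrix $M(x)$ is Hermitian and $V(x)$ contains all kernels of $1+\gamma(t)M(x)$. Also $M(x)$ is invertible a.e., since $\im M>0$ in the upper half-plane. We claim that the kernels of $Y(t)=\gamma(t)+M(x)^{-1}$ span $\C^2$.

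Suppose they all lie in a line $\C v$. Let $t_1\le t_2$ be the first and last zeros of $\det Y$. Then $Y(t_1)\le0\le Y(t_2)$ and $Y(t_1)v=Y(t_2)v=0$. If both coordinates of $v$ are non-zero, then $\gamma(t_1)=\gamma(t_2)$, and so $Y(t_1)=0$. If $v$ is a coordinate vector, then $Y$ is diagonal, and its other diagonal entry vanishes somewhere. Both cases contradict the assumption.

Since $1+\gamma M=YM$, we get $V(x)=\C^2$ a.e. It remains to apply part 1) of Lemma 9 and part 2) of Theorem 8 to the identity map of $\R^2$.
\end{proof}

\begin{remarks}
1) Consider a random operator on $\ell^2(\mathbb Z^k;\C^n)$ with matrix potential $\gamma(\omega_j)$. Let the $\omega_j$ be i.i.d.\ with a bounded density of compact support, on which $\gamma$ is of finite type. Conditioning on all sites but one, we see from Theorem 8 that the density of states is locally in $L^p$ for some $p>1$, at every strength of disorder. This does not apply to the lines of indefinite direction considered in [E-S-S]: each of them lies in a hyperplane $(\Gamma v,v)=\mathrm{const}$.

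2) For smooth curves it is not enough to meet every determinantal hypersurface in a null set. Take $\mathcal H=\C$, $A=0$, $\phi_1=1$, and a strictly increasing smooth $\gamma$ whose derivative vanishes on a set of positive measure. The average of the measures $\mu_{\gamma(t)}=\delta_{\gamma(t)}$ then has a singular part.

3) Our proof gives no value for $p$, and we do not determine the optimal one. The curves $\gamma(t)=t^k$ in the same example show that $p$ must depend on $\gamma$. The non-smooth curves allowed in [P] are not covered by our theorems.
\end{remarks}

\end{document}
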